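\documentclass[11pt,a4paper]{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Var}{\mathbb{V}\mathrm{ar}}
\newcommand{\hth}{\widehat\theta}
\newcommand{\uth}{\underline\theta}
\newcommand{\ut}{\underline t}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\title{Semimartingale detection without Skorokhod embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A parametric model for the volatility of an asset price can be checked by
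  looking at the largest Haar coefficient of its residuals. Bull (2017) proved
  a limit theorem for this statistic, using an iterated Skorokhod embedding,
  and deduced that the resulting test has near-optimal power. We give a short,
  elementary proof of the theorem, from Lindeberg's method and one
  exponential-moment bound. We also recover the detection rates and their
  lower bounds. The argument needs four moments of the observations, in place
  of $4+\varepsilon$.
\end{abstract}

\section{Introduction}

Models for asset prices usually specify the volatility, or some similar
process, up to a finite-dimensional parameter. If such a model is right, its
standardised residuals should resemble white noise. If it is wrong, they also
carry a signal, which is typically a semimartingale and may depend on the noise.

Tests for such a signal in diffusion models were given by \citet{DL03} and
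\citet{DP08}, among others. For the hypothesis of constant volatility, optimal
rates against nonparametric alternatives are known; see \citet{BJV17} and
\citet{BR26}.

\citet{Bull17} gave a single test which also covers jumps, microstructure noise
and stochastic volatility. From $n$ residuals it computes $m \asymp n^{1/2}$
Haar coefficients, and rejects when the largest is too big. His main theorem
states that this maximum is asymptotically Gumbel under the null, and is close
to the largest coefficient of the signal under the alternative. Near-optimal
detection rates follow.

The only proof we know of is the original one. It embeds each residual in a
Brownian motion, joins these motions together, and controls the random clock by
Burkholder--Davis--Gundy inequalities and exponential supermartingales. The
construction is then repeated block by block, on successive extensions of the
probability space. In the following, we will show that no coupling is needed.

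Our approach is to replace the residuals by Gaussians one at a time, as in
\citet{Lin22}; for this method in other settings, see \citet{Bol82} and
\citet{Cha06}. At first sight it fails. One residual moves the vector of
normalised coefficients by about $n^{-1/4}$, so a replacement costs $n^{-3/4}$,
and $n$ replacements cost $n^{1/4}$. This diverging term appears, for example,
in the general bound of \citet[Theorem~3.1]{BO18} for maxima of martingales.
The sharp bounds of \citet{SS26} take the increments to be of size $n^{-1/2}$
in every coordinate, which is likewise not the case here.

However, a replacement matters only if a coefficient which it moves is near the
critical value. For each coefficient, a Chernoff bound shows this has
probability about $1/m$. The total cost is then $n^{-1/4+o(1)}$, and the null
limit follows. The same Chernoff bound deals with the alternative, and one use
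of H\"older's inequality absorbs the error in the estimated parameter.

That a smoothed indicator has derivatives only near the boundary is a familiar
tool in high-dimensional central limit theorems \citep{CCK17,KMB21}. Lindeberg's
method has also been adapted to rare events by \citet{FHL19} and \citet{EL19}.
From Bull's proof we keep the conditional centring of the residuals, the
parameter net, the distinction between coarse and fine levels, the Haar
inversion, and the example behind the lower bound. For the rate in supremum
norm, we replace his use of It\=o's formula and exponential bounds on jumps by
a product of adjacent increments, an idea taken from Chentsov's tightness
criterion \citep[see][Section~13]{Bil99}.

Section~\ref{sec:det} sets out the problem, Section~\ref{sec:tes} defines the
test and states the theorems, and Section~\ref{sec:pro} proves them. No result
of \citet{Bull17} is used in the proofs. References to that paper follow the
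numbering of its arXiv version.

\section{Detection problems}
\label{sec:det}

We begin with the basic example. Suppose $dX_t = b_t\,dt + \sqrt{\mu_t}\,dB_t$
is observed at times $t_i \coloneqq i/n$, and we wish to know whether
$\mu_t = \mu(\theta_0,t,X_t)$ for some $\theta_0$. Given the past,
$Y_i \coloneqq n(X_{t_{i+1}}-X_{t_i})^2$ has mean close to $\mu_{t_i}$ and
variance close to $2\mu_{t_i}^2$. Only such moment information will be used.
Further examples, in which $X_{t_i}$ must itself be estimated, are given in
\citet[Section~2]{Bull17}.

All bounds $O(\cdot)$, $O_p(\cdot)$ and $o(\cdot)$ below are uniform in the
indices, and over models for which the constants in our assumptions are the
same. Limits are uniform in the same sense. We write $\E_i$ and $\Var_i$ for
mean and variance given $\F_{t_i}$.

\begin{assumption}
  \label{ass:mod}
  On a space with filtration $(\F_t)_{t\in[0,1]}$, the measurable adapted
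  process $V_t = (\mu_t,X_t) \in \R\times\R^q$ satisfies
  \begin{equation}
    \label{eq:v}
    V_t = O(1), \qquad \E[\norm{V_t-V_s}^2] = O(\abs{t-s}).
  \end{equation}
  For $0 \le i < n$, the observations $Y_i \in \R$ and $\widehat X_i \in \R^q$
  are $\F_{t_{i+1}}$-measurable, with
  \begin{equation}
    \label{eq:y}
    \begin{gathered}
      \E_i[Y_i] = \mu_{t_i} + O(n^{-1/2}), \qquad \E_i[Y_i^4] = O(1),\\
      \E_i[\norm{\widehat X_i - X_{t_i}}^2] = O(n^{-1}).
    \end{gathered}
  \end{equation}
  The model consists of a closed set $\Theta \subseteq \R^p$, and locally
  Lipschitz functions $\mu$ and $\sigma > 0$ on $\Theta\times[0,1]\times\R^q$.
  We are given an estimate $\hth \in \Theta$.

  Under $H_0$, there is a parameter $\theta_0 = O(1)$ in $\Theta$ such that
  $\hth - \theta_0 = O_p(n^{-1/2})$, and
  \[
    \mu_t = \mu(\theta_0,t,X_t), \qquad
    \Var_i[Y_i] = \sigma^2(\theta_0,t_i,X_{t_i}) + O(n^{-1/4}).
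  \]
  Under $H_1$, the only further condition is $\hth = O_p(1)$.
\end{assumption}

This is implied by Assumption~1 of \citet{Bull17}. That assumption asks in
addition for $4+\varepsilon$ moments of $Y_i$, a fourth-moment bound on
$\widehat X_i - X_{t_i}$, conditional bounds on the increments of $V_t$, and
differentiability of the model. We have made explicit two conventions which are
used in the proofs of his Lemmas~3 and~5: the model is locally Lipschitz jointly
in its arguments, and $\theta_0$ remains bounded in uniform statements.

\section{Wavelet tests}
\label{sec:tes}

We now define the test. The signal and the residuals are
\[
  S_t(\theta) \coloneqq \frac{\mu_t - \mu(\theta,t,X_t)}{\sigma(\theta,t,X_t)},
  \qquad
  Z_i(\theta) \coloneqq
  \frac{Y_i - \mu(\theta,t_i,\widehat X_i)}{\sigma(\theta,t_i,\widehat X_i)}.
\]
Choose $m = 2^J$ of order $n^{1/2}$, and let
$\psi \coloneqq 1_{[0,1/2)} - 1_{[1/2,1)}$. Let $(h_\lambda)$ list the $m$ Haar
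functions
\[
  1_{[0,1)}, \qquad 2^{j/2}\psi(2^j\cdot{} - k), \quad 0\le j<J,\ 0\le k<2^j.
\]
We write $\abs{\lambda}$ for the level $j$, giving the first function level
zero. The true and estimated coefficients are
\[
  \beta_\lambda(\theta) \coloneqq \int_0^1 h_\lambda(t)S_t(\theta)\,dt, \qquad
  \widehat\beta_\lambda(\theta) \coloneqq
  \frac1n\sum_{i=0}^{n-1} h_\lambda(t_i)Z_i(\theta),
\]
with maxima $T(\theta) \coloneqq \max_\lambda\abs{\beta_\lambda(\theta)}$ and
$\widehat T(\theta) \coloneqq \max_\lambda\abs{\widehat\beta_\lambda(\theta)}$.
These are the quantities which Bull computes by a fast wavelet transform.
Finally, put
\[
  a_m \coloneqq (2\log m)^{-1/2}, \qquad
  b_m \coloneqq a_m^{-1} - \tfrac12 a_m\log(\pi\log m).
\]
The three theorems below are Theorems~1--3 of \citet{Bull17}. The first is the
main result.

\begin{theorem}
  \label{thm:lim}
  Let Assumption~\ref{ass:mod} hold.
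  \begin{enumerate}
  \item Under $H_0$, for every $y \in \R$, uniformly,
    \[\P[n^{1/2}\widehat T(\hth) \le b_m + a_m y] \to \exp(-e^{-y}).\]
  \item Under $H_1$, uniformly,
    \[\widehat T(\hth) - T(\hth) = O_p(n^{-1/2}\log(n)^{1/2}).\]
  \end{enumerate}
\end{theorem}

The first part calibrates the test, and the second gives its power. To measure
power in supremum norm, we need one more condition.

\begin{assumption}
  \label{ass:ito}
  For a multivariate Brownian motion $B$, and a Poisson random measure $\nu$
  with compensator $dx\,ds$,
  \[
    V_t = V_0 + \int_0^t b^V_s\,ds + \int_0^t c^V_s\,dB_s
    + \int_0^t\!\!\int_\R f_s(x)\,\nu(dx,ds).
  \]
  The integrands are predictable, and $b^V_s$, $c^V_s$ and
  $\int_\R 1\wedge\norm{f_s(x)}\,dx$ are all $O(1)$.
\end{assumption}

For $0 \le j \le J$, define the largest normalised mean of the signal at level
$j$,
\[
  D_j(\theta) \coloneqq \max_{0\le k<2^j} 2^{j/2}
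  \Bigl|\int_{2^{-j}k}^{2^{-j}(k+1)} S_t(\theta)\,dt\Bigr|.
\]

\begin{theorem}
  \label{thm:ub}
  Let Assumption~\ref{ass:mod} hold, fix $\alpha \in (0,1)$, and set
  \[C_{n,\alpha} \coloneqq
    \{n^{1/2}\widehat T(\hth) > b_m - a_m\log(-\log(1-\alpha))\}.\]
  \begin{enumerate}
  \item Under $H_0$, $\P[C_{n,\alpha}] \to \alpha$ uniformly.
  \item Under $H_1$, $\P[E_n\setminus C_{n,\alpha}] \to 0$ uniformly, where
    $M_n \to \infty$ is any fixed sequence, and $E_n$ is either:
    \begin{enumerate}
    \item $\{\sup_t\abs{S_t(\hth)} \ge M_n n^{-1/4}\log(n)^{1/2}\}$, if
      Assumption~\ref{ass:ito} holds; or
    \item $\{\max_{j\le J} D_j(\hth) \ge M_n n^{-1/2}\log(n)^{1/2}\}$.
    \end{enumerate}
  \end{enumerate}
\end{theorem}

Apart from the logarithms, no test can do better over the whole class of models.

\begin{theorem}
  \label{thm:lb}
  Fix $0 < \delta_n \to 0$ and $0 \le j_n \le J$, and let $E_n$ be either
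  \[
    \text{(a) } \{\textstyle\sup_t\abs{S_t(\hth)} \ge \delta_n n^{-1/4}\},
    \quad\text{or}\quad
    \text{(b) } \{D_{j_n}(\hth) \ge \delta_n n^{-1/2}\}.
  \]
  Over models satisfying Assumptions~\ref{ass:mod} and~\ref{ass:ito}, no
  critical regions $C_n$ based on the observations have both
  $\limsup_n\sup_{H_0}\P[C_n] < 1$ and $\sup_{H_1}\P[E_n\setminus C_n] \to 0$.
\end{theorem}

The models used to prove Theorem~\ref{thm:lb} also satisfy Bull's stronger
conditions, so the lower bound holds for his class too.

\section{Proofs}
\label{sec:pro}

We state four lemmas in Section~\ref{sec:pst}, deduce the theorems in
Section~\ref{sec:pmn}, and prove the lemmas in Section~\ref{sec:ptc}.
Theorem~\ref{thm:lim} needs only the first three. Throughout, $n$ is large, and
factors $n^{o(1)}$ are deterministic.

\subsection{Technical results}
\label{sec:pst}

Define the constant and weight vectors
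\[
  u \coloneqq (2\log m)^{1/2}, \qquad
  v_i \coloneqq (n^{-1/2}h_\lambda(t_i))_\lambda \in \R^m.
\]
The $h_\lambda$ are constant on the \emph{cells} $[l/m,(l+1)/m)$. If the cell
containing $t_i$ holds $N_i$ of the times $t_0,\dots,t_{n-1}$, put
$s_i^2 \coloneqq n/(mN_i)$. For any function $f$ which is constant on cells, we
then have
\begin{equation}
  \label{eq:quad}
  n^{-1}\textstyle\sum_i s_i^2 f(t_i) = \int_0^1 f(t)\,dt.
\end{equation}
Now $\abs{N_i - n/m} \le 1$, the $h_\lambda$ are orthonormal, and only one
wavelet at each level is non-zero at $t_i$. These facts give, in turn,
\begin{equation}
  \label{eq:w}
  s_i^2 = 1 + O(n^{-1/2}), \qquad
  \textstyle\sum_i s_i^2 v_iv_i^T = \mathrm{Id}, \qquad
  \norm{v_i}_1 = O(n^{-1/4}).
\end{equation}

Let $(\G_i)_{i=0}^n$ be a filtration. We call $\G_{i+1}$-measurable variables
$\xi_i$ \emph{regular} if
\begin{equation}
  \label{eq:reg}
  \E[\xi_i \mid \G_i] = 0, \qquad
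  \E\bigl[\abs{\xi_i}^3 e^{u\norm{v_i}_1\abs{\xi_i}} \bigm| \G_i\bigr]
  \le n^{o(1)}.
\end{equation}
Our first two lemmas concern the vector $W \coloneqq \sum_i v_i\xi_i$.

\begin{lemma}
  \label{lem:exp}
  If the $\xi_i$ are regular, and $\E[\xi_i^2 \mid \G_i] \le \kappa + o(1)$ for
  a constant $\kappa$, then $\E[e^{u\abs{W_\lambda}}] \le m^{\kappa+o(1)}$.
\end{lemma}

\begin{lemma}
  \label{lem:gum}
  Let the $\xi_i$ be regular, with $\E[\xi_i^2 \mid \G_i] = 1 + O(n^{-1/4})$.
  For fixed $y \in \R$, and deterministic thresholds
  \begin{equation}
    \label{eq:x}
    x_\lambda = b_m + a_m y + O(2^{-\abs{\lambda}/4} + 1/\log n),
  \end{equation}
  we have
  $\P[\abs{W_\lambda} \le x_\lambda \text{ for all } \lambda]
  \to \exp(-e^{-y})$.
\end{lemma}

The next lemma connects these results to the data. For fixed $\theta$, set
\[
  \xi_i(\theta) \coloneqq Z_i(\theta) - \E_i[Z_i(\theta)], \qquad
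  W(\theta) \coloneqq \textstyle\sum_i v_i\xi_i(\theta).
\]

\begin{lemma}
  \label{lem:obs}
  Let Assumption~\ref{ass:mod} hold, with $\Theta$ bounded,
  $\widehat X_i = O(1)$, and $Y_i = O(n^{1/4})$.
  \begin{enumerate}
  \item Uniformly in $\theta$, the $\xi_i(\theta)$ are regular for
    $\G_i = \F_{t_i}$, with conditional variances $O(1)$. Under $H_0$,
    $\E_i[\xi_i(\theta_0)^2] = 1 + O(n^{-1/4})$.
  \item Let $\uth \in \Theta$ be a random variable taking finitely many values,
    with $\uth - \hth = O(n^{-1/2})$. Then
    \[
      n^{1/2}\widehat\beta_\lambda(\hth)
      = W_\lambda(\uth) + \textstyle\sum_i v_{i,\lambda}S_{t_i}(\uth)
      + r_\lambda,
    \]
    where $\max_\lambda 2^{\abs{\lambda}/4}\abs{r_\lambda} = O_p(1)$.
  \end{enumerate}
\end{lemma}

The last lemma says that $V$ is nearly constant on at least one side of every
point. Write $\eta \coloneqq n^{-1/4}\log(n)^{1/2}$.

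\begin{lemma}
  \label{lem:mod}
  Under Assumption~\ref{ass:ito}, there is a constant $K$ for which the
  following holds with probability tending to one. For every $s \in [0,1]$,
  some cell $I \subseteq [s-2/m,s+2/m]$ has
  $\sup_{t\in I}\norm{V_t-V_s} \le K\eta$.
\end{lemma}

\subsection{Main proofs}
\label{sec:pmn}

We start with the limit theorem. Note that on bounded sets, $\mu$ and $1/\sigma$
are bounded and Lipschitz, so $S_t(\theta)$ is a bounded Lipschitz function of
$(\theta,t,V_t)$.

\begin{proof}[Proof of Theorem~\ref{thm:lim}]
  We first truncate at a large constant $L$. Replace $Y_i$ by zero if
  $\abs{Y_i} > Ln^{1/4}$, and $\widehat X_i$ by $X_{t_i}$ if
  $\norm{\widehat X_i - X_{t_i}} > L$. Under $H_0$, replace $\hth$ by $\theta_0$
  if $\norm{\hth-\theta_0} > Ln^{-1/2}$. Under $H_1$, replace $\hth$ by a fixed
  point of $\Theta$ if $\norm{\hth} > L$.

  By~\eqref{eq:y}, Markov's inequality and the conditions on $\hth$, the
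  probability that anything changes tends to zero as $L \to \infty$, uniformly
  in $n$. It is therefore enough to treat the truncated data, for each fixed
  $L$. These still satisfy Assumption~\ref{ass:mod}, since
  \[
    \E_i[\abs{Y_i}^d 1_{\abs{Y_i} > Ln^{1/4}}] = O(n^{(d-4)/4}), \qquad d = 1,2.
  \]
  We may now also take $\Theta$ to be compact, so Lemma~\ref{lem:obs} applies.

  For part~(i), take $\uth = \theta_0$. As $S_t(\theta_0) = 0$, we have
  $n^{1/2}\widehat T(\hth) = \max_\lambda\abs{W_\lambda(\theta_0)+r_\lambda}$.
  Given $\varepsilon > 0$, choose $K$ so that with probability at least
  $1-\varepsilon$, every $\abs{r_\lambda} \le K2^{-\abs{\lambda}/4}$. When this
  holds, the event $\{n^{1/2}\widehat T(\hth) \le b_m + a_my\}$ lies between the
  two events
  \[
    \{\abs{W_\lambda(\theta_0)} \le b_m + a_my \mp K2^{-\abs{\lambda}/4}
    \text{ for all } \lambda\}.
  \]
  By Lemma~\ref{lem:gum}, both have probability tending to $\exp(-e^{-y})$. As
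  $\varepsilon$ was arbitrary, part~(i) follows.

  For part~(ii), let $\Theta_n \subseteq \Theta$ be an $n^{-1/2}$-net of size
  $O(n^{p/2})$, and $\uth$ a point of it nearest to $\hth$. By Jensen's
  inequality and Lemma~\ref{lem:exp},
  \[
    \E\Bigl[\max_{\lambda,\,\theta\in\Theta_n}\abs{W_\lambda(\theta)}\Bigr]
    \le u^{-1}\log\sum_{\lambda,\,\theta\in\Theta_n}
    \E[e^{u\abs{W_\lambda(\theta)}}] = O(\log(n)^{1/2}).
  \]
  It remains to compare the sum in Lemma~\ref{lem:obs}(ii) with an integral.
  Writing $\ut \coloneqq \lfloor nt\rfloor/n$, we have
  \begin{align*}
    n^{-1/2}{\textstyle\sum_i} v_{i,\lambda}S_{t_i}(\uth) - \beta_\lambda(\hth)
    ={}& \int_0^1 (h_\lambda(\ut) - h_\lambda(t))S_{\ut}(\uth)\,dt\\
    &+ \int_0^1 h_\lambda(t)(S_{\ut}(\uth) - S_t(\hth))\,dt.
  \end{align*}
  The first integrand is $O(m^{1/2})$, and vanishes outside a set of measure at
  most $3/n$, so the first integral is $O(n^{-3/4})$. By Cauchy--Schwarz, the
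  second is bounded, simultaneously for all $\lambda$, by
  \[
    O(n^{-1/2})
    + O(1)\Bigl(\int_0^1\norm{V_{\ut}-V_t}^2\,dt\Bigr)^{1/2} = O_p(n^{-1/2}),
  \]
  using~\eqref{eq:v}. Hence
  $\max_\lambda\abs{\widehat\beta_\lambda(\hth)-\beta_\lambda(\hth)}
  = O_p(n^{-1/2}\log(n)^{1/2})$, which gives part~(ii).
\end{proof}

We next deduce the size and power of the test.

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
  Part~(i) is Theorem~\ref{thm:lim}(i), with $y = -\log(-\log(1-\alpha))$. For
  part~(ii), Theorem~\ref{thm:lim}(ii) shows that
  \begin{equation}
    \label{eq:acc}
    T(\hth)1_{C_{n,\alpha}^c} = O_p(n^{-1/2}\log(n)^{1/2}).
  \end{equation}
  If $I$ is a dyadic interval of length $2^{-j} \ge 1/m$, then $1_I$ lies in the
  span of the $h_\lambda$. Its expansion involves only the constant function and
  one wavelet from each level $l < j$, so its coefficients have absolute sum
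  $2^{-j}(1+\sum_{l<j}2^{l/2}) \le 3\cdot2^{-j/2}$. Thus
  $D_j(\theta) \le 3T(\theta)$, and case~(b) follows from~\eqref{eq:acc}.

  In case~(a), as $\hth = O_p(1)$, the signal $S_t(\hth)$ is a function of
  $(t,V_t)$ with Lipschitz constant $O_p(1)$. Comparing $S_s(\hth)$ with its
  mean over the cell given by Lemma~\ref{lem:mod}, we obtain
  \[
    \textstyle\sup_s\abs{S_s(\hth)} \le m^{1/2}D_J(\hth) + O_p(\eta)
    \le 3m^{1/2}T(\hth) + O_p(\eta).
  \]
  By~\eqref{eq:acc}, this is $O_p(\eta)$ on $C_{n,\alpha}^c$, as required.
\end{proof}

For the lower bound, we use a stopped version of Bull's example, and condition
on the signal.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
  Take $\Theta = \{0\}$, $X_t = \widehat X_i = 0$, and model functions
  $\mu = 0$, $\sigma = 1$. Let $Y_i = \mu_{t_i} + \varepsilon_i$, where the
  $\varepsilon_i$ are independent standard Gaussians, revealed at times
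  $t_{i+1}$, and independent of a Brownian motion $B$. Put $\ell = 1/m$ in
  case~(a), $\ell = 2^{-j_n}$ in case~(b), and
  \[
    \rho \coloneqq \delta_n^{1/2}n^{-1/2}\ell^{-1} = o(1), \qquad
    \widetilde\mu_t \coloneqq \rho\,(B_{t\vee(1-\ell)} - B_{1-\ell}).
  \]
  Under $H_0$, let $\mu_t = 0$. Under $H_1$, let $\mu_t$ be $\widetilde\mu_t$,
  stopped on reaching $\pm1$. In both cases $\mu_t$ is a bounded martingale with
  bounded volatility, and our assumptions hold.

  Given $B$, the Kullback--Leibler divergence between the two laws of $(Y_i)$ is
  $\frac12\sum_i\mu_{t_i}^2$. At most $n\ell$ terms are non-zero, so its mean is
  at most $\frac12 n\ell\cdot\rho^2\ell = \delta_n/2$. By Pinsker's inequality,
  the two probabilities of any $C_n$ differ by $o(1)$.

  Under $H_1$, Doob's inequality gives $S = \widetilde\mu$ with probability at
  least $1-\rho^2\ell \to 1$. In cases~(a) and~(b) respectively,
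  \[
    \widetilde\mu_1 \sim N(0,\delta_n m/n), \qquad
    \ell^{-1/2}\textstyle\int_{1-\ell}^1\widetilde\mu_t\,dt
    \sim N(0,\delta_n/(3n)).
  \]
  As $\delta_n = o(\delta_n^{1/2})$, we deduce $\P[E_n] \to 1$. So if
  $\P[E_n\setminus C_n] \to 0$, then $\P[C_n] \to 1$ under $H_1$, and hence also
  under $H_0$.
\end{proof}

\subsection{Technical proofs}
\label{sec:ptc}

We first prove the exponential-moment bound.

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
  We have $e^z \le 1 + z + z^2/2 + \abs{z}^3e^{\abs{z}}$ for all real $z$.
  By~\eqref{eq:reg}, and as $u\abs{v_{i,\lambda}} \le n^{-1/4+o(1)}$,
  \begin{align*}
    \E[e^{\pm uv_{i,\lambda}\xi_i} \mid \G_i]
    &\le 1 + \tfrac12u^2v_{i,\lambda}^2(\kappa+o(1))
      + u^3\abs{v_{i,\lambda}}^3n^{o(1)}\\
    &\le \exp\bigl(\tfrac12u^2v_{i,\lambda}^2(\kappa+o(1))\bigr).
  \end{align*}
  Apply this for $i = n-1,\dots,0$ in turn, and add the results for the two
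  signs. The claim follows, since $\sum_iv_{i,\lambda}^2 = 1+o(1)$
  by~\eqref{eq:w}, and $e^{u^2/2} = m$.
\end{proof}

We now come to the replacement argument.

\begin{proof}[Proof of Lemma~\ref{lem:gum}]
  Fix a smooth function $g\colon\R\to[0,1]$, equal to one on $(-\infty,0]$ and
  zero on $[1,\infty)$. Set $\tau \coloneqq 1/\log n$, and
  \[
    F(w) \coloneqq \textstyle\prod_\lambda
    g\bigl((\abs{w_\lambda}-x_\lambda)/\tau\bigr), \qquad w \in \R^m,
  \]
  which is smooth, as the $x_\lambda$ are positive. The indicator of
  $\{\abs{w_\lambda} \le x_\lambda \text{ for all } \lambda\}$ lies between $F$
  and the same function built from the thresholds $x_\lambda-\tau$. As these
  also satisfy~\eqref{eq:x}, it suffices to show $\E[F(W)] \to \exp(-e^{-y})$.

  \emph{The Gaussian case.} Let $\zeta_i \sim N(0,s_i^2)$ be independent of each
  other and of $\G_n$. By~\eqref{eq:w}, $\Gamma \coloneqq \sum_iv_i\zeta_i$ is
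  standard Gaussian in $\R^m$. So $\E[F(\Gamma)]$ lies between
  $\prod_\lambda(1-\Psi(x_\lambda))$ and
  $\prod_\lambda(1-\Psi(x_\lambda+\tau))$, where
  \[
    \Psi(x) \coloneqq \P[\abs{N(0,1)} > x] \sim (2/\pi)^{1/2}x^{-1}e^{-x^2/2},
    \qquad x \to \infty.
  \]
  If $\abs{\lambda} \ge J/2$, then $x_\lambda = b_m + a_m(y+o(1))$, so
  $\Psi(x_\lambda) = (e^{-y}+o(1))/m$. There are only $O(m^{1/2})$ other
  indices, and for these $x_\lambda = u + O(1)$, so
  $\Psi(x_\lambda) \le m^{-1+o(1)}$. The same holds for $x_\lambda+\tau$, and we
  conclude that $\E[F(\Gamma)] \to \exp(-e^{-y})$.

  \emph{Replacement.} Define
  \[
    U_i \coloneqq \sum_{k<i}v_k\xi_k + \sum_{k>i}v_k\zeta_k, \qquad
    F_i(z) \coloneqq F(U_i+zv_i),
  \]
  so that $F(W) - F(\Gamma) = \sum_i(F_i(\xi_i)-F_i(\zeta_i))$.

  For $d = 2,3$, a partial derivative
  $\partial_{\lambda_1}\cdots\partial_{\lambda_d}F(w)$ is $O(\tau^{-d})$, and
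  vanishes unless $\abs{w_{\lambda_1}} > x_{\lambda_1}$. It is thus at most
  $n^{o(1)}\exp(u\abs{w_{\lambda_1}}-ux_{\lambda_1})$ in size. Summing against
  $\abs{v_{i,\lambda_1}\cdots v_{i,\lambda_d}}$, and using
  $\norm{v_i}_1 = O(n^{-1/4})$, we get
  \begin{equation}
    \label{eq:der}
    \abs{F_i^{(d)}(z)} \le n^{-(d-1)/4+o(1)}\,Q_i\,e^{u\norm{v_i}_1\abs{z}},
    \qquad
    Q_i \coloneqq \sum_\lambda\abs{v_{i,\lambda}}
    e^{u\abs{U_{i,\lambda}}-ux_\lambda}.
  \end{equation}

  Since $u\norm{v_k}_1 \to 0$, the $\zeta_k$ satisfy the bounds
  in~\eqref{eq:reg}. The sequence
  $\xi_0,\dots,\xi_{i-1},0,\zeta_{i+1},\dots,\zeta_{n-1}$ is therefore regular
  for the filtration $\G_k\vee\sigma(\zeta_l : l<k)$, and Lemma~\ref{lem:exp}
  applies to $U_i$ with $\kappa = 1$. As $e^{-ux_\lambda} = m^{-2+o(1)}$, we
  find
  \begin{equation}
    \label{eq:q}
    \E[Q_i] \le \norm{v_i}_1\,m^{-1+o(1)} \le n^{-3/4+o(1)}.
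  \end{equation}

  Now condition on $\G_i$ and $(\zeta_k)_{k>i}$, which fixes $F_i$ and $Q_i$,
  and expand $F_i$ to second order at zero. Both $\xi_i$ and $\zeta_i$ have
  conditional mean zero, so the linear terms vanish. Their conditional variances
  differ by $O(n^{-1/4})$, so by~\eqref{eq:der} the quadratic terms differ by at
  most $n^{-1/2+o(1)}Q_i$. By~\eqref{eq:der} and~\eqref{eq:reg}, the same bound
  holds for the conditional means of the cubic remainders.
  Using~\eqref{eq:q}, we conclude that
  \[
    \abs{\E[F(W)]-\E[F(\Gamma)]}
    \le n^{-1/2+o(1)}\textstyle\sum_i\E[Q_i] \le n^{-1/4+o(1)}. \qedhere
  \]
\end{proof}

Next, we check the properties of the residuals.

\begin{proof}[Proof of Lemma~\ref{lem:obs}]
  As the arguments of $\mu$ and $\sigma$ are bounded, $Z_i(\theta)$ is
  $O(1+\abs{Y_i})$, and is Lipschitz in $(\theta,\widehat X_i)$ with constant
  $O(1+\abs{Y_i})$. In particular,
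  \[
    Z_i(\theta)
    = \frac{Y_i-\mu(\theta,t_i,X_{t_i})}{\sigma(\theta,t_i,X_{t_i})} + \gamma_i,
    \qquad
    \gamma_i = O\bigl((1+\abs{Y_i})\norm{\widehat X_i-X_{t_i}}\bigr).
  \]
  By~\eqref{eq:y} and Cauchy--Schwarz, $\E_i[\abs{\gamma_i}] = O(n^{-1/2})$, so
  \begin{equation}
    \label{eq:mean}
    \E_i[Z_i(\theta)] = S_{t_i}(\theta) + O(n^{-1/2}).
  \end{equation}
  As $Y_i = O(n^{1/4})$, we also have $\E_i[\gamma_i^2] = O(n^{-1/2})$. Under
  $H_0$, the triangle inequality then shows $Z_i(\theta_0)$ has conditional
  standard deviation $1+O(n^{-1/4})$. Finally,
  $\xi_i(\theta) = O(1+\abs{Y_i}) = O(n^{1/4})$. Its conditional second and
  third moments are thus bounded, and the exponential in~\eqref{eq:reg} is at
  most $e^{O(u)} = n^{o(1)}$. This proves part~(i).

  For part~(ii), the Lipschitz bound and~\eqref{eq:mean} give
  \[
    Z_i(\hth) = \xi_i(\uth) + S_{t_i}(\uth) + O(n^{-1/2}(1+\abs{Y_i})).
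  \]
  Multiplying by $v_{i,\lambda}$, summing, and applying H\"older's inequality,
  \[
    \abs{r_\lambda} \le O(1)
    \Bigl(\frac1n\sum_i\abs{h_\lambda(t_i)}^{4/3}\Bigr)^{3/4}
    \Bigl(\frac1n\sum_i(1+\abs{Y_i})^4\Bigr)^{1/4}.
  \]
  The first bracketed factor is $O(2^{-\abs{\lambda}/4})$, by~\eqref{eq:quad}.
  The second does not depend on $\lambda$, and is $O_p(1)$ by~\eqref{eq:y}.
\end{proof}

It remains to prove the one-sided continuity of $V$.

\begin{proof}[Proof of Lemma~\ref{lem:mod}]
  Put $\Delta \coloneqq 2/m$. If a continuous local martingale $M$ starts at
  zero and has quadratic variation at most $a$, then
  $\P[\sup\abs{M} \ge z] \le 2e^{-z^2/(2a)}$ \citep[Chapter~IV, \S3]{RY99}. Apply
  this to each coordinate of the Brownian integral, on each of the $m$ cells,
  with $a = O(1/m)$ and $z$ a large multiple of $\eta$. By a union bound, with
  probability tending to one, the continuous part of $V$ moves by $O(\eta)$ over
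  every interval of length $\Delta$.

  For the jumps, define a random measure on $[0,1]$, and a random variable,
  \[
    A(dt) \coloneqq \int_\R (1\wedge\norm{f_t(x)})\,\nu(dx,dt), \qquad
    \Pi \coloneqq \int_0^1 A([t-2\Delta,t))\,A(dt).
  \]
  The compensator of $A$ has bounded density, and the integrand in $\Pi$ is
  predictable, so $\E[\Pi] = O(\Delta)$. Since $\Delta/\eta^2 \to 0$, Markov's
  inequality shows that with probability tending to one,
  \[
    \Pi \le \eta^2, \qquad A([0,2\Delta]) \le \eta, \qquad
    A([1-2\Delta,1]) \le \eta.
  \]
  For $s \in [\Delta,1-\Delta]$, we have
  $A((s-\Delta,s])\,A((s,s+\Delta]) \le \Pi$. So on the above event, for every
  $s \in [0,1]$, one of $(s-\Delta,s]$ and $(s,s+\Delta]$ is contained in
  $[0,1]$ and has $A$-mass at most $\eta$. As $\eta < 1$, the jumps of $V$ in
  that interval have total size at most $\eta$. Its closure has length $2/m$,
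  so contains a cell $I$, and $V_t - V_s = O(\eta)$ for all $t \in I$.
\end{proof}

\end{document}
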